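# Time-Optimal $n$-Qubit State Transfer by Coherent Control and Switchable Noise on a Single Qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unitary control together with switchable amplitude damping on one qubit is known to connect any two $n$-qubit states in the limit of infinite time. We determine what it achieves in finite time. For every pair of states we give an explicit formula for the least trace-distance error after a noise exposure $\tau$. It is accurate to $O(\tau^{-1/2}\ln^2\tau)$, uniformly in $n$ and in the states. The optimal worst-case exposure is $n\ln2/W(1/e)\approx2.489\,n$, with $W$ the Lambert function, plus an explicit term of order $\sqrt n$. The formula extends to finite temperature for all targets whose largest eigenvalue is small. For product states, its leading order extends to every non-unital qubit noise. Under bit-flip noise, every majorised target is reached to within $e^{-\tau/2}$, which is the best possible bound independent of $n$.

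---

Noise that can be switched on and off supplies what Hamiltonian control lacks: a way to change the eigenvalues of a state. Bergholm, Wilhelm and Schulte-Herbrüggen [1] showed that one noisy qubit in a unitarily controllable register is enough. With amplitude damping, the closure of the reachable set contains all states. With bit flips, it consists of the states majorised by the initial one. These results were extended to qudits [2] and to unital noise in infinite dimensions [3]. Coolability and approximate controllability have since been studied for general Lindblad generators [4], and reachable sets for thermal ones [5].

Much less is known about how long a transfer takes. Provably time-optimal cooling has been worked out for small systems, namely a qubit, three-level systems and a pair of qubits [6,7]. General speed limits [8,9] hold in any dimension, but they do not come with matching protocols for a register. For $n$ qubits, Ref. [1] gives a cooling scheme whose noise time is of order $n\ln n$, and improves on it numerically for $n=3$.

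In this letter we resolve both theorems of Ref. [1] in time, with matching upper and lower bounds for all $n$. The lower bounds cover arbitrary controls, including those that create coherence or entanglement. The upper bounds come from explicit open-loop protocols that use no ancilla.

*Overview and Theory.* Let $N=2^n$ and consider the control system of Ref. [1],

$$\dot\rho=-i[H_u(t)+\gamma(t)H_{\rm LS},\rho]+\gamma(t)\,\mathcal L(\rho).\tag{1}$$

Here $H_u=H_0+\sum_ju_j(t)H_j$, the operators $iH_0,iH_j$ generate $\mathfrak{su}(N)$, and $H_{\rm LS}$ is an arbitrary Lamb shift. The controls $u_j(t)\in\mathbb R$ and $\gamma(t)\in\{0,\gamma_*\}$ are piecewise constant. All results also hold for $\gamma(t)\in[0,\gamma_*]$.

Write $\mathcal D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$ and $A=\mathbb 1\otimes|0\rangle\langle1|$. The noise acts on the last qubit and is either

$$\mathcal L=a\,\mathcal D[A]+c\,\mathcal D[A^\dagger]\qquad\text{or}\qquad\mathcal L=\mathcal D[\mathbb 1\otimes X/\sqrt2],\tag{2}$$

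with $a+c=1$ and $0\le c<\frac12$. The first generator is amplitude damping for $c=0$ and a finite-temperature bath for $c>0$. The second is bit-flip noise.

We measure time by the *noise exposure* $\int\gamma(t)\,dt$. A sequence with exposure $\tau$ lasts at least $\tau/\gamma_*$. Under fast unitary control, as assumed in Refs. [4,7], that duration is approached. Let $\mathfrak{reach}_\tau(\rho_0)$ be the set of states reached with exposure at most $\tau$. The least error for a target $\sigma$ is

$$\delta_\tau(\rho_0,\sigma):=\inf\big\{\tfrac12\|\rho-\sigma\|_1:\rho\in\mathfrak{reach}_\tau(\rho_0)\big\}.\tag{3}$$

Denote eigenvalues by $\lambda_1\ge\lambda_2\ge\cdots$ and put $\Lambda_\rho(m):=\sum_{i\le m}\lambda_i(\rho)$. Thus $\sigma\prec\rho$ means $\Lambda_\sigma\le\Lambda_\rho$. For the first generator in (2), set

$$x(\Delta):=\frac1{1+e^\Delta},\qquad F(\Delta):=\Delta\,\big(x(\Delta)-c\big).$$

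On $\Delta\ge0$ the function $F$ has a unique maximiser $\Delta_*$ (App. A). With $x_*=x(\Delta_*)$, define the *cooling power* and the *dispersion*

$$C:=F(\Delta_*),\qquad V:=\Delta_*^2\big(ax_*+c(1-x_*)\big).\tag{4}$$

For $c=0$ one has $C=W(1/e)=0.27846\ldots$ and $V=C(1+C)$. Finally, with $\Phi$ the standard normal distribution function, let

$$P_\tau(m):=\sum_{i=1}^N\lambda_i(\rho_0)\,\Phi\!\left(\frac{C\tau+\ln(m/i)}{\sqrt{V\tau}}\right),\qquad d_\tau(\rho_0,\sigma):=\max_{1\le m\le N}\big[\Lambda_\sigma(m)-P_\tau(m)\big].\tag{5}$$

The term $m=N$ shows that $d_\tau\ge0$.

**Theorem 1 (non-unital).** *For amplitude damping there is an absolute constant $\kappa$ such that, for all $n$, all states $\rho_0,\sigma$ and all $\tau\ge2$,*

$$\big|\delta_\tau(\rho_0,\sigma)-d_\tau(\rho_0,\sigma)\big|\le\kappa\,\frac{\ln^2\tau}{\sqrt\tau}.\tag{6}$$

**Theorem 2 (unital).** *For bit-flip noise put $d:=\max_m[\Lambda_\sigma(m)-\Lambda_{\rho_0}(m)]$. Then for all $n$, $\rho_0$, $\sigma$ and $\tau\ge0$,*

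$$d\le\delta_\tau(\rho_0,\sigma)\le d+e^{-\tau/2}.\tag{7}$$

*For pure $\rho_0$ and $\sigma=\mathbb 1/N$ one has $\delta_\tau\ge e^{-\tau/2}-1/N$. Hence the supremum of $\delta_\tau$ over all $n$ and all pairs $\sigma\prec\rho_0$ is exactly $e^{-\tau/2}$.*

Letting $\tau\to\infty$ at fixed $n$ recovers Theorems 1 and 2 of Ref. [1]. The new statements remain informative when $n$ grows with $\tau$, and they extend beyond these two kinds of noise.

**Theorem 3 (finite temperature).** *For $0<c<\frac12$ there is a constant $\kappa$, depending only on $c$, such that for all $n$, $\rho_0$, $\sigma$ and $\tau\ge2$,*

$$-\kappa\frac{\ln^2\tau}{\sqrt\tau}\le\delta_\tau(\rho_0,\sigma)-d_\tau(\rho_0,\sigma)\le\kappa\frac{\ln^2\tau}{\sqrt\tau}+\kappa\sqrt{\lambda_1(\sigma)}.\tag{8}$$

So at any finite temperature, every target can be approached to within $\kappa\sqrt{\lambda_1(\sigma)}$ from every initial state. Some correction of this kind is necessary. Indeed, $A$ and $A^\dagger$ have no common eigenvector, so mixed states cannot be cooled to pure ones [4, Thm. 4.7].

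**Theorem 4 (general noise).** *Let $\mathcal L$ be any non-unital Lindblad generator on the last qubit, and put $C_{\mathcal L}:=\sup_\omega\operatorname{tr}[\mathcal L(\omega)\ln\omega]$, the supremum being over full-rank qubit states. Then $0<C_{\mathcal L}<\infty$. Let $\rho,\sigma$ be qubit states with $\sigma$ not pure, and let $t>0$. With $S$ the von Neumann entropy in nats,*

$$\lim_{n\to\infty}\delta_{tn}(\rho^{\otimes n},\sigma^{\otimes n})=\begin{cases}0,&tC_{\mathcal L}>S(\rho)-S(\sigma),\\[2pt]1,&tC_{\mathcal L}<S(\rho)-S(\sigma).\end{cases}$$

Theorems 1 and 2 are proved in App. A, and Theorems 3 and 4 in App. B.

*Model Tasks.* We evaluate the results for initialisation and erasure, the two basic tasks of Ref. [1].

**Example 1.** Take amplitude damping. Since $m/i\ge1/N$ in (5), every pair of states obeys $d_\tau\le\Phi\big((\ln N-C\tau)/\sqrt{V\tau}\big)$. For $\rho_0=\mathbb 1/N$ and a pure target, $d_\tau=1-P_\tau(1)$. This is within $1/\sqrt{V\tau}$ of the preceding bound, because the average of $\ln(N/i)$ over $i$ is at most one. Hence

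$$\sup_{\rho_0,\sigma}\delta_\tau(\rho_0,\sigma)=\Phi\!\left(\frac{n\ln2-C\tau}{\sqrt{V\tau}}\right)+O\!\left(\frac{\ln^2\tau}{\sqrt\tau}\right),$$

and initialisation is the hardest task to this accuracy. For fixed $\varepsilon\in(0,1)$, the least exposure that allows every transfer with error $\varepsilon$ is therefore

$$\tau_\varepsilon(n)=\frac{n\ln2}{C}+\frac{\sqrt{(1+C)\,n\ln2}}{C}\;\Phi^{-1}(1-\varepsilon)+O(\ln^2n).\tag{9}$$

The coefficients are about $2.489$ for $n$ and $3.381$ for $\sqrt n\,\Phi^{-1}(1-\varepsilon)$. Equation (9) replaces the order $n\ln n$ of the qubit-by-qubit scheme [1, Eq. (7)], and no control sequence improves either term.

**Example 2.** Consider erasing a pure state to $\mathbb 1/N$. The schemes of Ref. [1] treat the qubits in turn, so their exposure grows at least linearly in $n$. By Theorem 2, bit-flip noise reaches error $\varepsilon$ with exposure $2\ln(1/\varepsilon)$ for every $n$. By Lemma 4 below, amplitude damping needs at most $\ln(1/\varepsilon)$.

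*Discussion.* The noise couples levels in pairs, and unitary control chooses the pairs. A pair with population ratio $e^\Delta$ loses entropy at rate $F(\Delta)$ per unit weight. This rate vanishes both for a maximally mixed pair and for a relaxed one. Waiting for complete resets, as in algorithmic cooling [10], therefore wastes exposure.

Our protocol orders the levels by population and couples rank $k$ to ranks near $k/K$ and $Kk$, where $K=e^{\Delta_*}$. For amplitude damping, $K\approx3.59$. Population then descends a tree with branching ratio $K$, and its log-rank performs a Poisson walk with drift $-C$ and variance $V$ per unit exposure. This is the origin of (5). A short mixing stage afterwards produces the target.

Several ingredients have precedents. The reduction to eigenvalue dynamics is that of Refs. [4,6], and outer bounds on the resulting rates were used for two qubits in Ref. [7]. The quantity $C_{\mathcal L}$ is an infinitesimal form of the thermodynamic capacity of a channel [11]. Fast cycles and a similar optimisation govern the maximal power of two-level refrigerators [12]. Gaussian corrections to majorisation are known for many-copy conversions without dynamics [13], and our lower bound adapts Lindeberg's method of smooth test functions. To our knowledge, the finite-time formula (5), the protocol attaining it and the sharp rate in (7) are new.

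*Outlook.* We have optimised the noise exposure only. The number and length of the coherent pulses are not bounded here. We also leave open the exact finite-temperature reachable set near pure states, and the question whether the factor $\ln^2\tau$ in (6) can be removed.

*Conclusions.* With one switchable damped qubit, what can be reached in finite time is governed by majorisation and by two constants, $C$ and $V$. Cooling costs an exposure proportional to the entropy removed, whereas mixing costs an exposure that does not depend on the size of the register.

## Appendix A: Proofs of the Main Theorems

Throughout, $\kappa$ and the constants in $O(\cdot)$ depend only on $c$ and may change from line to line. In proving (6) and (8) we may assume that $\tau$ is large, because bounded $\tau\ge2$ is covered by enlarging $\kappa$. We use the elementary estimates

$$|\Lambda_\rho(m)-\Lambda_\sigma(m)|\le\tfrac12\|\rho-\sigma\|_1,\tag{A1}$$

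$$\Big|\Phi\Big(\frac{y+h}{w_1}\Big)-\Phi\Big(\frac y{w_2}\Big)\Big|\le\frac{|h|}{w_1}+\Big|\ln\frac{w_1}{w_2}\Big|.\tag{A2}$$

We also use Birkhoff's theorem: a doubly stochastic (doubly substochastic) matrix is a convex combination of permutation (partial permutation) matrices [14].

### 1. The constants

Writing $x=x(\Delta)$, we have

$$F'(\Delta)=x-c-\Delta x(1-x)=x(1-x)\big[a(1+e^{-\Delta})-c(1+e^\Delta)-\Delta\big].$$

The bracket is positive at $0$ and has derivative at most $-1$. So $F$ is unimodal, with a nondegenerate maximum at some $\Delta_*>0$. Put $K=e^{\Delta_*}$.

For $c=0$ we get $\Delta_*=1+e^{-\Delta_*}$, whence $C=1/K=W(1/e)$ and $K>3$. For $c>0$, the bracket at $\Delta=\frac12\ln(a/c)$ equals $\tanh\Delta-\Delta<0$. In both cases

$$cK^2<a.\tag{A3}$$

Define $G(\Delta):=C(1+\Delta x)-\frac12\Delta F(\Delta)-\frac12V$. Using $x_*-c=\Delta_*x_*(1-x_*)$, we find

$$C\big(1+\Delta_*x_*-\tfrac12\Delta_*\big)=\Delta_*^2\big[x_*(1-x_*)+(x_*-c)(x_*-\tfrac12)\big]=\tfrac12V,$$

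so $G(\Delta_*)=0$. On the set $\{\Delta\ge0:x>c\}$, both $G$ and $G'$ are bounded. With $\nu:=\min\{1,|\Delta-\Delta_*|\}$, it follows that on this set

$$C-F(\Delta)\ge\nu^2/\kappa,\qquad|G(\Delta)|\le\kappa\nu.\tag{A4}$$

### 2. A speed limit for arbitrary controls

**Proposition 1.** *Let $0\le c<\frac12$. Every $\rho\in\mathfrak{reach}_\tau(\rho_0)$ satisfies $\Lambda_\rho(m)\le P_\tau(m)+\kappa\tau^{-1/2}\ln^2\tau$ for all $1\le m\le N$.*

*Proof.* We construct a family of trace functionals that can hardly increase along any trajectory.

*Step 1: test functions.* Fix $m$ and put $R=4\sqrt{\ln\tau}$. A constant $B\ge1$ will be chosen in Step 2, and we set $\zeta_0:=\min\{\frac14,\,2C/V,\,B^{-1/2}\}$. For $0\le s\le\tau$ define

$$w(s):=\sqrt{(R/\zeta_0)^2+Vs},\qquad\zeta:=R/w\le\zeta_0,\qquad\eta:=B\zeta^2\le1,$$

$$\chi_s(u):=\Phi(z),\qquad z:=\frac{u+\ln(m\tau)+R\,w(0)+\int_0^s(C+\eta)\,ds'}{w(s)}.$$

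Let $p:=\partial_u\chi_s=\Phi'(z)/w$ and $q:=\partial_s\chi_s$. Primes on $p$ denote derivatives in $u$. Then $p'=-zp/w$ and

$$q=(C+\eta)\,p+\tfrac12Vp'.\tag{A5}$$

Hence $q$ can be negative only where $z>2Cw/V\ge R$. There $-q\le\frac12Vz\Phi'(z)/w^2\le\kappa e^{-R^2/2}$. So

$$q\ge-\kappa\tau^{-2}\quad\text{everywhere}.\tag{A6}$$

Put $f_s(\lambda):=\int_0^\lambda\chi_s(\ln y)\,dy$. This function is convex in $\lambda$ and continuously differentiable on $\lambda\ge0$. If $\xi$ is an exponential random variable of mean one, then

$$h(\lambda):=\partial_sf_s(\lambda)=\lambda\,\mathbb E\,q(\ln\lambda-\xi).$$

*Step 2: an inequality for pairs.* We claim that for all $\lambda,\mu\ge0$,

$$(a\mu-c\lambda)\big(f_s'(\lambda)-f_s'(\mu)\big)\le h(\lambda)+h(\mu)+\kappa\tau^{-2}(\lambda+\mu).\tag{A7}$$

By continuity we may assume $\lambda,\mu>0$. If $\lambda\le\mu$ or $a\mu\le c\lambda$, the left side is nonpositive and (A6) proves the claim.

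Otherwise put $u=\ln\lambda$ and $\Delta=\ln(\lambda/\mu)>0$, so that $x=\mu/(\lambda+\mu)$ and $0<x-c\le e^{-\Delta}$. Let $Y$ equal $\xi+\Delta$ with probability $x$, and $\xi$ otherwise. Then $\mathbb EY=1+\Delta x\le2$ and $\mathbb Ee^{Y/2}\le4$. After division by $\lambda+\mu$, the claim reads

$$E:=(x-c)\int_0^\Delta p(u-y)\,dy-\mathbb E\,q(u-Y)\le\kappa\tau^{-2}.$$

Suppose first that $|z|>R$ at the point $u$. The first term of $E$ is at most $\int_0^\infty e^{-y}p(u-y)\,dy$. For $y\le wR/2$ we have $|z-y/w|\ge R/2$, so $p(u-y)\le e^{-R^2/8}=\tau^{-2}$. Larger $y$ contribute at most $e^{-wR/2}\le\tau^{-2}$. The second term is bounded by (A6).

Now suppose that $|z|\le R$, and write $p,p'$ for the values at $u$. Then $|p'|\le\zeta p$. For $y\ge0$ the Gaussian form of $p$ gives

$$p(u-y)\le e^{y/4}p,\qquad|p''(u-y)|\le2\zeta^2(1+y)^2e^{y/4}p.$$

By Taylor's theorem,

$$p(u-y)=p-yp'+O(\zeta^2e^{y/2}p),\qquad p'(u-y)=p'+O(\zeta^2e^{y/2}p).$$

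Insert these expansions and (A5) into $E$. The remainders contribute $O(\zeta^2p)$, because $x-c\le e^{-\Delta}$ and $\mathbb Ee^{Y/2}\le4$. Thus

$$\frac Ep\le F(\Delta)-C-\eta+\frac{p'}p\big(G(\Delta)+\eta\,\mathbb EY\big)+\kappa\zeta^2.$$

Using (A4) and $\zeta\,\mathbb EY\le\frac12$, and then maximising over $\nu$, we obtain

$$\frac Ep\le-\frac{\nu^2}\kappa+\kappa\zeta\nu-\frac\eta2+\kappa\zeta^2\le\kappa_1\zeta^2-\frac\eta2.$$

These estimates used only $\zeta\le\frac14$ and $\eta\le1$, so $\kappa_1$ does not depend on $B$. Choosing $B=\max\{1,2\kappa_1\}$ gives $E\le0$. This proves (A7).

*Step 3: integration.* Along a solution of (1), put $s(t)=\tau-\int_0^t\gamma$. In an eigenbasis of $\rho(t)$, let $M_{ij}:=|\langle i|A|j\rangle|^2$. Since $AA^\dagger+A^\dagger A=\mathbb 1$, we have $\sum_j(M_{ij}+M_{ji})=1$ for each $i$. The Hamiltonian does not contribute to the derivative of $\operatorname{tr}f_s(\rho)$, and so

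$$\frac d{dt}\operatorname{tr}f_s(\rho)=\gamma\sum_{i,j}M_{ij}\Big[(a\lambda_j-c\lambda_i)\big(f_s'(\lambda_i)-f_s'(\lambda_j)\big)-h(\lambda_i)-h(\lambda_j)\Big]\le\kappa\gamma\tau^{-2}.$$

The last step uses (A7) and $\sum_{i,j}M_{ij}(\lambda_i+\lambda_j)=1$. If the sequence ends at some $s>0$, then (A6) lets us lower $s$ to $0$ at the same cost per unit of $s$. Hence the final state obeys

$$\operatorname{tr}f_0(\rho)\le\operatorname{tr}f_\tau(\rho_0)+\kappa/\tau.$$

*Step 4: the two ends.* We have $f_0\ge0$ and $f_0(\lambda)\ge\Phi(R)\big(\lambda-\frac1{m\tau}\big)$. Summing over the $m$ largest eigenvalues gives $\Lambda_\rho(m)\le\operatorname{tr}f_0(\rho)+2/\tau$.

At the other end, $\lambda_i(\rho_0)\le1/i$ gives $\operatorname{tr}f_\tau(\rho_0)\le\sum_i\lambda_i(\rho_0)\,\chi_\tau(-\ln i)$. Moreover,

$$R\,w(0)=O(\ln\tau),\qquad\int_0^\tau\eta\,ds=\frac{BR^2}V\ln\frac{w(\tau)^2}{w(0)^2}=O(\ln^2\tau),\qquad w(\tau)^2=V\tau+O(\ln\tau).$$

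By (A2), the last sum is $P_\tau(m)+O(\tau^{-1/2}\ln^2\tau)$. ∎

### 3. Available dynamics

Let $\mathcal G$ be the convex hull of the unitary conjugates of $\mathcal L$.

**Lemma 1 (time sharing).** *For $\mathcal K\in\mathcal G$, the map $e^{t\mathcal K}$ is a limit of propagators of (1) with exposure $t$. Suppose a twice continuously differentiable path of states satisfies $\dot\rho(t)\in\mathcal G\rho(t)$ on $[0,t_1]$. Then $\rho(t_1)$ lies in the closure of $\mathfrak{reach}_{t_1}(\rho(0))$.*

*Proof.* With the noise off, every unitary conjugation is available at no exposure. The Trotter formula first removes the Hamiltonian from the noisy periods, as in [1, Cor. 1], and then produces convex combinations of conjugates.

For a path, freeze the generator on steps of length $\epsilon$. Each step has error $O(\epsilon^2)$, because $\mathcal G$ is bounded. The errors at most add, because channels contract the trace norm. ∎

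Take the first generator in (2). Conjugation by permutations allows any perfect matching of the $N$ levels, with either member of each pair chosen as its lower level. Diagonal states stay diagonal. Within a pair, population moves down at rate $a$ and up at rate $c$.

Write the levels as $(k,r)$, where $k\in\{1,\dots,N/2\}$ labels the first $n-1$ qubits and $r\in\{0,1\}$ the noisy one.

**Lemma 2 (fractional pairing).** *Let $M$ be a nonnegative $\frac N2\times\frac N2$ matrix such that $M+M^T$ has row sums at most one. Then some $\mathcal K\in\mathcal G$ preserves diagonal states and makes the label $k$ a Markov chain, with rate $aM_{kl}+cM_{lk}$ from $l$ to $k\ne l$. For $M=0$, it flips the noisy qubit at rate $\frac12$ in each direction.*

*Proof.* Increase the diagonal of $M+M^T$ to obtain a doubly stochastic matrix $T$, and write $T$ as a mixture of permutations $\pi$. Each $\pi$ defines the perfect matching $\{(k,0),(\pi(k),1)\}_k$. The pair $\{(k,0),(l,1)\}$ then occurs with total weight $T_{kl}$.

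For $k\neq l$, make $(k,0)$ the lower level of this pair with probability $M_{kl}/T_{kl}$. For $k=l$, use probability $\frac12$. The resulting mixture has rate $aM_{kl}+cM_{lk}$ from $(l,r)$ to $(k,1-r)$, for either value of $r$. The statement for $M=0$ follows from $a+c=1$. ∎

Since the label evolves autonomously, the path argument of Lemma 1 also applies to its distribution alone.

The next lemma is the flattening construction of Ref. [15]. All probability vectors below are sorted in decreasing order.

**Lemma 3 (flattening).** *If $\Lambda_v\le\Lambda_y+\epsilon$, there is $\tilde v\prec y$ with $\frac12\|\tilde v-v\|_1\le\epsilon$.*

*Proof.* If $v$ is within $\epsilon$ of the uniform vector, take that vector. Otherwise, lower the largest entries to a common value, removing mass $\epsilon$. Likewise raise the smallest entries to a common value, adding mass $\epsilon$. Between the two flat parts, including their inner endpoints, $\Lambda_{\tilde v}=\Lambda_v-\epsilon\le\Lambda_y$. On the flat parts $\Lambda_{\tilde v}$ is linear, so the inequality extends to them by concavity of $\Lambda_y$. ∎

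The construction in Ref. [1] performs the pairwise transfers of Hardy, Littlewood and Pólya one after another. We run such transfers in parallel.

**Lemma 4 (mixing).** *Let $v\prec y$. The path $\lambda(t)=v+e^{-gt}(y-v)$ can be followed arbitrarily closely, with $t$ equal to the exposure, in each of these cases:*

1. *by the spectrum, under bit-flip noise, with $g=\frac12$;*
2. *by the spectrum, under amplitude damping, with $g=1$;*
3. *by the distribution of the label $k$, for any $c$, with $g=\frac12$.*

*Proof.* Put $e=y-v$. Its partial sums are nonnegative and its total is zero. Serve the negative entries in order, each from earlier positive entries. This gives numbers $J_{ij}\ge0$, supported on $i<j$ with $e_i>0>e_j$, such that $\sum_jJ_{ij}=e_i$ and $\sum_iJ_{ij}=|e_j|$.

For such a pair we have $v_i\ge v_j$, so $\lambda_i-\lambda_j\ge e^{-gt}(e_i+|e_j|)>0$. Define

$$T_{ij}=T_{ji}:=\frac{e^{-gt}J_{ij}}{\lambda_i(t)-\lambda_j(t)},$$

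with all other entries zero. The matrix $T$ has row sums at most one, and

$$\dot\lambda_i=g\sum_jT_{ij}(\lambda_j-\lambda_i).$$

It is supported on a bipartite graph, so by Birkhoff's theorem it is a mixture of partial matchings. In cases 1 and 2 it therefore suffices, by Lemma 1, to realise the velocity belonging to a single partial matching.

In case 1, take the unitary that swaps the matched levels, acts as $+1$ on half of the others, and acts as $-1$ on the rest. It is conjugate to $\mathbb 1\otimes X$. The corresponding noise exchanges matched populations at rate $\frac12$ and fixes the others.

In case 2, complete the matching to a perfect one. Mixing the two orientations of a pair gives any net flow from $i$ to $j$ in $[-\lambda_j,\lambda_i]$. Choose $\lambda_i-\lambda_j$ on the original pairs and $0$ on the added ones.

In case 3, apply Lemma 2 with $M=T/2$. ∎

### 4. The cooling stage

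**Proposition 2.** *Let $0\le c<\frac12$. With exposure $t=\tau-3\ln\tau$, one can approximate arbitrarily well a diagonal state whose sorted label distribution $y$ satisfies*

$$\Lambda_y(k)\ge P_\tau(2k)-\kappa\frac{\ln\tau}{\sqrt\tau}-\frac\beta k\qquad(1\le k\le N/2).\tag{A8}$$

*Here $\beta$ depends only on $c$, and $\beta=0$ for $c=0$.*

*Proof.* Diagonalise $\rho_0$ so that its $i$th eigenvalue has label $\lceil i/2\rceil$. With $|\cdot|$ denoting length, apply Lemma 2 to

$$M_{kl}:=x_*\,\big|\,(K(k-1),Kk]\cap(l-1,l]\,\big|.$$

The column sums are $x_*$ and the row sums are at most $Kx_*=1-x_*$, as required.

The resulting chain has two kinds of moves.

- At rate $r_-=ax_*$, label $l$ moves to $\lceil U/K\rceil$, with $U$ uniform on $(l-1,l]$. The new label is at most $l/K+1$.
- At rate $r_+=c(1-x_*)$, label $l$ moves to $\lceil U\rceil$, with $U$ uniform on $(K(l-1),Kl]$. The move is suppressed if this exceeds $N/2$. The new label is at most $Kl+1$.

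Let $X_t$ be $\Delta_*$ times the difference between the numbers of attempted moves of the first and second kind. This is a compound Poisson process with mean $Ct$ and variance $Vt$, independent of the initial label $k_0$. By induction over the move times $t_j$,

$$k_t\le k_0e^{-X_t}+Q_t,\qquad Q_t:=\sum_{t_j\le t}e^{-(X_t-X_{t_j})}.\tag{A9}$$

Split $X_t$ into $\lceil t\rceil$ independent, identically distributed increments. Their variances are at least $V/2$ and their third moments are bounded. The Berry–Esseen theorem [16] thus shows that the distribution function of $X_t$ is uniformly within $\kappa/\sqrt t$ of the normal one with the same mean and variance. Using $\lceil i/2\rceil\le i$ and (A2), we get

$$\Pr\Big[k_0e^{-X_t}\le\frac k2\Big]\ge\sum_i\lambda_i(\rho_0)\Pr\Big[X_t\ge\ln\frac{2i}k\Big]\ge P_\tau(2k)-\kappa\frac{\ln\tau}{\sqrt\tau}.$$

If $c=0$, then $Q_t<K/(K-1)<\frac32$. On the event above, $k_t<\frac k2+\frac32\le k+1$, so $k_t\le k$.

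If $c>0$, then $\mathbb Ee^{-X_s}=e^{-\alpha s}$ with $\alpha=(K-1)\,x_*\,(a/K-cK)$, which is positive by (A3). Hence

$$\mathbb EQ_t=(r_-+r_+)\int_0^te^{-\alpha s}\,ds\le\frac{r_-+r_+}\alpha=:\frac\beta2.$$

Markov's inequality gives $\Pr[Q_t>k/2]\le\beta/k$.

In both cases (A8) follows from (A9) and $\Lambda_y(k)\ge\Pr[k_t\le k]$. ∎

### 5. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* The lower bound on $\delta_\tau$ follows from Proposition 1 and (A1).

For the upper bound, run the cooling stage and then let the noisy qubit decay for an exposure $\ln\tau$. The result is within $1/\tau$ of a state with spectrum $(y,0,\dots,0)$, which we again call $y$. By (A8) and $P_\tau(2m)\ge P_\tau(m)$,

$$\Lambda_\sigma\le\Lambda_y+d_\tau+\kappa\tau^{-1/2}\ln\tau.$$

For $m>N/2$ this is trivial, since $\Lambda_y(m)=1$. Lemma 3 gives $\tilde v\prec y$ within $d_\tau+\kappa\tau^{-1/2}\ln\tau$ of the spectrum of $\sigma$. Lemma 4, case 2, reaches $\tilde v$ to within $1/\tau$ with exposure $\ln\tau$. A final unitary rotates to the eigenbasis of $\sigma$. The total exposure is below $\tau$, and the errors at most add. ∎

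*Proof of Theorem 2.* All propagators are unital, so every reachable $\rho$ satisfies $\rho\prec\rho_0$. By (A1), $\delta_\tau\ge d$. Lemma 3 and Lemma 4, case 1, give the upper bound.

The bit-flip generator is a completely positive map minus $\frac12\,\mathrm{id}$. Keeping only the term without jumps in the Dyson series gives $\rho\ge e^{-\tau/2}U\rho_0U^\dagger$ for some unitary $U$. For pure $\rho_0$ this implies $\lambda_1(\rho)\ge e^{-\tau/2}$. The last claims follow from (A1) with $m=1$. ∎

## Appendix B: Finite-Temperature Baths and General Noise Generators

### 1. Finite temperature

*Proof of Theorem 3.* The lower bound again follows from Proposition 1 and (A1).

For the upper bound, put $v_k:=\lambda_{2k-1}(\sigma)+\lambda_{2k}(\sigma)$. The spectrum $v\otimes(\frac12,\frac12)$ differs from that of $\sigma$ in trace distance by

$$\tfrac12\sum_k\big(\lambda_{2k-1}(\sigma)-\lambda_{2k}(\sigma)\big)\le\tfrac12\lambda_1(\sigma).$$

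Run the cooling stage and sort the labels. We have $\Lambda_v(k)=\Lambda_\sigma(2k)$, which is at most $2k\lambda_1(\sigma)$ and also at most $P_\tau(2k)+d_\tau$. Combining the first bound with $\Lambda_y\ge0$, and the second with (A8), gives

$$\Lambda_v(k)-\Lambda_y(k)\le d_\tau+\kappa\frac{\ln\tau}{\sqrt\tau}+\min\Big\{2k\lambda_1(\sigma),\frac\beta k\Big\}.$$

The minimum is at most $\sqrt{2\beta\lambda_1(\sigma)}$. Lemma 3 gives a vector $\tilde v\prec y$ correspondingly close to $v$.

By Lemma 4, case 3, an exposure $2\ln\tau$ brings the label distribution to within $1/\tau$ of $\tilde v$. Then apply Lemma 2 with $M=0$ for an exposure $\ln\tau$. This fixes the label distribution and leaves the state within $1/\tau$ of its product with a maximally mixed noisy qubit. A final unitary completes the transfer, with total exposure $\tau$. ∎

### 2. General non-unital noise

We use two published facts. The first is the source coding theorem with its strong converse [17]: $\Lambda_{\rho^{\otimes n}}(\lceil e^{nr}\rceil)$ tends to $1$ for $r>S(\rho)$ and to $0$ for $0\le r<S(\rho)$. Here $\Lambda$ is taken to be $1$ beyond $N$.

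The second concerns a completely positive map $\Psi$ and Schatten norms with $p\ge1$. It states [18, Sec. 3.2] that

$$\|\mathrm{id}\otimes\Psi\|_{p\to p}=\sup_{\omega>0}\|\Psi(\omega)\|_p/\|\omega\|_p.\tag{B1}$$

*Proof of Theorem 4.* For an orthonormal qubit basis $e_0,e_1$, define the nonnegative rates

$$a:=\langle e_0|\mathcal L(|e_1\rangle\langle e_1|)|e_0\rangle,\qquad c:=\langle e_1|\mathcal L(|e_0\rangle\langle e_0|)|e_1\rangle.$$

They need not sum to one. If $\omega$ is diagonal in this basis with eigenvalues $\lambda\ge\mu>0$, then for any function $f$,

$$\operatorname{tr}[\mathcal L(\omega)f(\omega)]=(a\mu-c\lambda)\big(f(\lambda)-f(\mu)\big).\tag{B2}$$

So $C_{\mathcal L}$ is the supremum, over bases with $a>c$, of $a+c$ times the cooling power (4) of the normalised rates. It is finite because the rates are bounded. It is positive because $a-c=\langle e_0|\mathcal L(\mathbb 1)|e_0\rangle$ is positive for some basis.

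*Sufficiency.* Choose a basis whose cooling power $C'>0$ still satisfies $tC'>S(\rho)-S(\sigma)$. Average $\mathcal L$ with its conjugate under the Pauli $Z$ of that basis. On diagonal states the average acts as $a\mathcal D[A]+c\mathcal D[A^\dagger]$. The protocols of Theorems 1 and 3 use only diagonal states between their first and last unitary. Their upper bounds therefore apply, after rescaling the exposure by $a+c$.

Since $\lambda_1(\sigma^{\otimes n})\to0$, it remains to show that $d_\tau\to0$. Take $0<\epsilon<S(\sigma)$ with $3\epsilon<tC'-S(\rho)+S(\sigma)$.

- For $m\le e^{n(S(\sigma)-\epsilon)}$, we have $\Lambda_{\sigma^{\otimes n}}(m)\to0$ uniformly.
- For larger $m$, every $i\le e^{n(S(\rho)+\epsilon)}$ has numerator at least $n\epsilon$ in (5), while the denominator is $O(\sqrt n)$. These indices carry weight tending to one, so $P_\tau(m)\to1$ uniformly.

*Necessity.* Let $p=1+\theta$ with $\theta>0$. We have $\lambda^\theta-\mu^\theta\le\theta\lambda^\theta\ln(\lambda/\mu)$, and the definition of $C_{\mathcal L}$ gives $(a\mu-c\lambda)\ln(\lambda/\mu)\le C_{\mathcal L}(\lambda+\mu)$. Hence (B2) yields

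$$\operatorname{tr}[\mathcal L(\omega)\,\omega^\theta]\le\theta C_{\mathcal L}\,\lambda^\theta(\lambda+\mu)\le\theta2^\theta C_{\mathcal L}\operatorname{tr}\omega^p.$$

Thus $\ln\|e^{s\mathcal L}\omega\|_p$ grows at rate at most $\theta2^\theta C_{\mathcal L}$. By (B1), unitary invariance and the Trotter formula, every propagator $\Psi$ of (1) with exposure at most $\tau$ obeys

$$\|\Psi\|_{p\to p}\le e^{\theta2^\theta C_{\mathcal L}\tau}.$$

Split $\rho_0=\rho^{\otimes n}$ into the part carrying its $m'$ largest eigenvalues and a remainder. The remainder has eigenvalues at most $1/m'$, so its $p$-norm is at most $(m')^{-\theta/p}$. Hölder's inequality gives

$$\Lambda_{\Psi(\rho_0)}(m)\le\Lambda_{\rho_0}(m')+(m/m')^{\theta/p}\,e^{\theta2^\theta C_{\mathcal L}tn}.$$

Take $m=\lceil e^{n(S(\sigma)+\epsilon)}\rceil$ and $m'=\lceil e^{n(S(\rho)-\epsilon)}\rceil$. If $tC_{\mathcal L}<S(\rho)-S(\sigma)$, both terms tend to zero for sufficiently small fixed $\epsilon$ and $\theta$. But $\Lambda_{\sigma^{\otimes n}}(m)\to1$, so (A1) gives $\delta_{tn}\to1$. ∎

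## References

[1] V. Bergholm, F. K. Wilhelm and T. Schulte-Herbrüggen, *Arbitrary n-qubit state transfer implemented by coherent control and simplest switchable local noise*, arXiv:1605.06473.

[2] G. Dirr, F. vom Ende and T. Schulte-Herbrüggen, Proc. 58th IEEE Conf. Decision and Control, 2322 (2019); arXiv:1905.01224.

[3] F. vom Ende, G. Dirr, M. Keyl and T. Schulte-Herbrüggen, arXiv:1902.03085.

[4] E. Malvetti, F. vom Ende, G. Dirr and T. Schulte-Herbrüggen, SIAM J. Control Optim. (2025); arXiv:2308.00561.

[5] F. vom Ende, E. Malvetti, G. Dirr and T. Schulte-Herbrüggen, arXiv:2303.01891.

[6] S. E. Sklarz, D. J. Tannor and N. Khaneja, Phys. Rev. A **69**, 053408 (2004).

[7] E. Malvetti, *Provably time-optimal cooling of Markovian quantum systems*, arXiv:2403.05285.

[8] J. B. Larsen, T. Albash, A. B. Magann and C. Arenz, arXiv:2603.13090.

[9] A. Fernández de Bobadilla, G. Müller-Rigat, M. Hontarenko and K. Życzkowski, arXiv:2612.31474.

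[10] L. J. Schulman, T. Mor and Y. Weinstein, Phys. Rev. Lett. **94**, 120501 (2005).

[11] P. Faist, M. Berta and F. Brandão, Phys. Rev. Lett. **122**, 200601 (2019).

[12] P. A. Erdman, V. Cavina, R. Fazio, F. Taddei and V. Giovannetti, New J. Phys. **21**, 103049 (2019).

[13] W. Kumagai and M. Hayashi, arXiv:1306.4166; C. T. Chubb, M. Tomamichel and K. Korzekwa, Quantum **2**, 108 (2018).

[14] A. W. Marshall, I. Olkin and B. C. Arnold, *Inequalities: Theory of Majorization and Its Applications*, 2nd ed. (Springer, 2011), Ch. 2.

[15] M. Horodecki, J. Oppenheim and C. Sparaciari, arXiv:1706.05264.

[16] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Ch. XVI.

[17] I. Csiszár and J. Körner, *Information Theory*, 2nd ed. (Cambridge University Press, 2011), Ch. 1.

[18] I. Devetak, M. Junge, C. King and M. B. Ruskai, Commun. Math. Phys. **266**, 37 (2006).
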